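# Tracking an Active Leader under Variable Topology: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study agents that track an active leader when each of them measures only a weighted sum of relative outputs. For the scheme of Hong, Hu and Gao on connected undirected graphs, we find the exact range of gains that their spectral hypothesis permits. We then allow directed graphs that are connected only jointly over time and have no dwell time. We determine all linear leaders for which every such class of networks admits a tracking gain. The leader must have no exponentially growing mode, and its output map must be injective on the *sum* of its imaginary-axis eigenspaces. For undirected graphs, injectivity on *each* of these eigenspaces is the exact condition. Thus integrator chains of every order can be tracked on directed graphs, whereas a leader turning at a constant rate in general cannot.

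*Key words:* Multi-agent systems, active leader, distributed observer, joint connectivity, directed graphs.

## 1. Introduction

Neighbor-based rules let a group of agents follow a leader that few of them can observe. Hong, Hu, and Gao (2006) gave such a rule for a second-order leader with unmeasured velocity. It uses relative positions only, with two gains $k>0$ and $0<\gamma<1$. Their main theorem establishes tracking when the graph is undirected and always connected, and

$$k\bar\lambda>\frac{1}{4\gamma(1-\gamma^2)},\tag{1}$$

where $\bar\lambda$ is the least eigenvalue of the interconnection matrices.

Later work weakened the connectivity assumption. For undirected, jointly connected graphs with a dwell time, Su and Huang (2012) treated marginally stable dynamics. Wang, Zhu, and Feng (2019) admitted slow exponential growth in the leaderless problem. Chen, Liu, and Huang (2026) did the same for leader-following and for the observer studied here. Theirs is the closest result, and it too requires undirected graphs and a dwell time.

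For directed, jointly connected graphs, the general designs of Scardovi and Sepulchre (2009), Cheng, Hou, and Tan (2013), and Koo, Lee, and Shim (2026) exchange full states or state estimates. For one scalar-input system with intermittent feedback and no dwell time, Chitour and Sigalotti (2010) proved stabilizability when no eigenvalue has positive real part. Tuna (2008) studied the existence of synchronizing gains for classes of fixed graphs.

Here we keep the relative-output measurement of Hong et al. (2006) and obtain exact conditions. First, (1) can be replaced by $k\bar\lambda\ge\gamma$, and by no weaker condition on $k,\gamma,\bar\lambda$ (Theorem 2). Second, we characterize the leaders that can be tracked under joint connectivity without dwell time, on undirected graphs (Theorem 4) and on directed graphs (Theorem 6, the principal result). The two answers differ, and the obstruction on directed graphs applies to nonlinear and dynamic corrections as well.

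## 2. Problem Formulation

Label the leader $0$ and the agents $1,\dots,n$. A *network* is a family of bounded measurable weights $a_{ij}(t)\ge0$, for $1\le i\le n$ and $0\le j\le n$, with $a_{ii}=0$. Agent $i$ senses $j$ when $a_{ij}>0$. The network is *undirected* if $a_{ij}=a_{ji}$ for $i,j\ge1$. Its interconnection matrix $M(t)\in\mathbb R^{n\times n}$ is given by

$$M_{ii}=\sum_{j=0}^n a_{ij},\qquad M_{ij}=-a_{ij}\quad(i\ne j).$$

Let $0<\mu\le T$. The network is *$(T,\mu)$-connected* if, for every $t\ge0$, each agent has a path to $0$ along arcs $i\to j$ satisfying

$$\int_t^{t+T}a_{ij}(s)\,ds\ge\mu .$$

Let $\mathcal D(n,T,\mu)$ be the class of such networks with weights at most $1$, and let $\mathcal U(n,T,\mu)$ be its undirected subclass. The bound $1$ is a normalization, since a common factor can be absorbed in the gain. Uniformly jointly connected switching among finitely many graphs with a dwell time is a special case.

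The leader is

$$\dot\xi_0=S\xi_0+f(t)+\delta(t),\qquad y_0=C\xi_0,\qquad \xi_0\in\mathbb R^d,$$

where $f$ is known and $\delta$ is unknown, with $\|\delta(t)\|\le\bar\delta$. Agent $i$ runs

$$\dot\xi_i=S\xi_i+f-Kz_i,\qquad z_i=\sum_{j=0}^n a_{ij}(t)\,C(\xi_i-\xi_j).\tag{2}$$

The errors $\epsilon_i=\xi_i-\xi_0$ satisfy

$$\dot\epsilon=\big(I_n\otimes S-M(t)\otimes KC\big)\epsilon-\mathbf 1\otimes\delta .\tag{3}$$

Let $\Phi$ be the transition matrix of (3). We call $K$ a *tracking gain* for a class of networks if there are $c,\beta>0$ such that, throughout the class,

$$\|\Phi(t,s)\|\le ce^{-\beta(t-s)},\qquad t\ge s\ge0 .\tag{4}$$

Variation of constants then gives

$$\|\epsilon(t)\|\le ce^{-\beta t}\|\epsilon(0)\|+c\sqrt n\,\bar\delta/\beta .$$

So the error decays exponentially if the input is known, and is ultimately $O(\bar\delta)$ otherwise. Accordingly, we take $\delta=0$ in all proofs except that of Corollary 7(i).

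The scheme of Hong et al. is the case in which $\xi_i=(x_i,v_i)$ consists of a planar position and a velocity estimate, and

$$S=\begin{pmatrix}0&I_2\\0&0\end{pmatrix},\qquad C=\begin{pmatrix}I_2&0\end{pmatrix},\qquad K=k\begin{pmatrix}I_2\\ \gamma I_2\end{pmatrix}.\tag{5}$$

There the unknown input is an acceleration, again denoted by $\delta$. With $\bar x_i=x_i-x_0$, $\bar v_i=v_i-v_0$ and $w=\bar v-\gamma\bar x$, and with the factor $\otimes I_2$ suppressed, (3) becomes

$$\dot{\bar x}=(\gamma I-kM)\bar x+w,\qquad \dot w=-\gamma^2\bar x-\gamma w-\mathbf 1\otimes\delta .\tag{6}$$

The following lemma is a quantitative form of a known fact about first-order consensus (Moreau, 2004).

**Lemma 1.** *Let $k>0$ and $\rho=\min\{1,k\mu\}^ne^{-kn^2T}$. For a network in $\mathcal D(n,T,\mu)$, the transition matrix $\Psi$ of $\dot x=-kM(t)x$ satisfies*

$$\|\Psi(t,s)\|_\infty\le(1-\rho)^{\lfloor (t-s)/(nT)\rfloor},\qquad \int_0^t\|\Psi(t,s)\|_\infty\,ds\le\Gamma:=\frac{nT}{\rho}.$$

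Proof: The matrix $-kM$ has nonnegative off-diagonal entries and nonpositive row sums. Hence $\Psi$ is nonnegative, with row sums at most $1$. Put $r_0=1$, $r_i=1-(\Psi(t,s)\mathbf 1)_i$ and $q_i=e^{kn(t-s)}r_i$. Then

$$\dot q_i\ge k\sum_j a_{ij}q_j\ge0\qquad(i\ge1).$$

Let $\theta=\min\{1,k\mu\}$, and let $\mathcal I_m\ni0$ be the set of vertices with $q_i(s+mT)\ge\theta^m$. These sets increase with $m$. If $\mathcal I_m$ omits a vertex, connectivity provides $i\notin\mathcal I_m$ and $j\in\mathcal I_m$ with $\int a_{ij}\ge\mu$ over the next window. This gives $i\in\mathcal I_{m+1}$. Thus $\mathcal I_n$ contains every vertex, so $r_i(s+nT)\ge\rho$ for all $i$. Both bounds follow. ∎

## 3. Main Results

We begin with the setting of Hong et al., in which the graph is undirected and always connected.

**Theorem 2.** *Consider (5) with $k,\gamma>0$, and let $\bar\lambda>0$.*

(i) *If $k\bar\lambda\ge\gamma$, then for every $\Lambda$, $K$ is a tracking gain for the undirected networks with $\bar\lambda I\le M(t)\le\Lambda I$.*

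(ii) *If $k\bar\lambda<\gamma$, then for some $n$ there is a periodic switching among finitely many undirected graphs, with fixed edge weights and $\lambda_{\min}(M(t))\equiv\bar\lambda$, under which some error grows exponentially although $\delta=0$.*

Since $4\gamma^2(1-\gamma^2)\le1$, condition (1) implies $k\bar\lambda>\gamma$. As $\gamma\to0$, the threshold in (1) tends to infinity, while the exact threshold tends to zero.

Proof: (i) Take $V=\gamma^2\|\bar x\|^2+\|w\|^2+\eta\,\bar x^Tw$. Since $kM\ge\gamma I$, along (6) we have

$$\dot V\le-\eta\gamma^2\|\bar x\|^2-(2\gamma-\eta)\|w\|^2+\eta k\Lambda\|\bar x\|\|w\| .$$

For small $\eta>0$, $V$ is positive definite and the right side is negative definite.

(ii) Link every agent to the leader permanently, with weight $\bar\lambda$. Then $M=\bar\lambda I+L$, where $L$ is the Laplacian among the agents, so $\lambda_{\min}(M)=\bar\lambda$. We work in one planar coordinate. When $L=0$, each pair $(\bar x_i,w_i)$ evolves with the matrix

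$$A=\begin{pmatrix}\gamma-k\bar\lambda&1\\-\gamma^2&-\gamma\end{pmatrix}.$$

The matrix $\operatorname{diag}(-1,1)e^{Ah}$ has an eigenvalue $-1-(\gamma-k\bar\lambda)h+O(h^2)$. We can therefore fix $h>0$ such that $\operatorname{diag}(-q,1)e^{Ah}$ has spectral radius greater than $1$ for all $q$ near $1$.

We produce the sign reversal by averaging, on the principle of a counter-flow heat exchanger. Take two groups of $N$ agents. For the pairs $(i,j)\in\{1,\dots,N\}^2$ in lexicographic order, average the values of agent $i$ of the first group and agent $j$ of the second. Then average within each group. Let $Q$ be the product of these $N^2+1$ orthogonal projections.

Follow a unit mass that starts at agent $i$ of the first group. It first takes part in operation $(i,1)$. After operation $(i',j)$, half of the mass involved goes on to $(i',j+1)$ and half to $(i'+1,j)$. Mass ends in the first group exactly when the second index exceeds $N$ before the first does. This fraction is the probability of at least $N$ heads in $2N-i$ fair tosses, which is at most $2N/i^2$ by Chebyshev's inequality. Its average $p_N$ over $i$ satisfies

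$$p_N\le\frac1N\sum_{i=1}^N\min\{1,2N/i^2\}\longrightarrow0 .$$

Let $u$ equal $1$ on the first group and $-1$ on the second. Since $Q$ is doubly stochastic, $Qu=-qu$ with $q=1-2p_N$. The matrix $\operatorname{diag}(Q,I)(e^{Ah}\otimes I)$ acts on the invariant plane $\mathbb R^2\otimes u$ as $\operatorname{diag}(-q,1)e^{Ah}$. Fix $N$ so large that its spectral radius exceeds $1$.

Now keep $L=0$ for time $h$. Then, for each averaging in turn, activate its graph (one edge, or two cliques) with edge weight $\alpha$ for time $\alpha^{-1/2}$. Repeat periodically. Let $L_0$ be the unit-weight Laplacian of one of these short phases. Since $e^{-tL_0}$ is a contraction, the transition matrix of the phase differs from $\operatorname{diag}(e^{-k\sqrt\alpha L_0},I)$ by at most $e^{\|A\|/\sqrt\alpha}-1$. Moreover, $e^{-k\sqrt\alpha L_0}$ tends to the desired projection as $\alpha\to\infty$.

The monodromy matrix thus tends to $\operatorname{diag}(Q,I)(e^{Ah}\otimes I)$, and its spectral radius exceeds $1$ for large $\alpha$. ∎

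We turn to joint connectivity and general leaders. For real $\omega$, let $E_\omega=\ker(S-\mathrm i\omega I)\subset\mathbb C^d$. Consider three conditions:

- **(H1)** $S$ has no eigenvalue with positive real part.
- **(H2)** $C$ is injective on each $E_\omega$.
- **(H3)** $C$ is injective on $\bigoplus_\omega E_\omega$.

Jordan blocks of any size are allowed. Under (H1), condition (H2) is detectability.

The next lemma adapts the familiar invariance of uniform observability under output injection. For its use in consensus, see Anderson, Shi, and Trumpf (2017).

**Lemma 3.** *There is $c_0>0$, depending only on $C,S,n,T,\mu$, with the following property. If $\|K\|\le1$, the network is in $\mathcal U(n,T,\mu)$ and $\delta=0$, then $y=(I\otimes C)\epsilon$ satisfies*

$$\int_t^{t+T}y^T(M\otimes I)y\,ds\ge c_0\int_t^{t+T}\|y\|^2ds\qquad(t\ge0).$$

Proof: Shift the window to $[0,T]$, and write $\|\cdot\|_2$ for the $L^2$ norm there. The constants $c_1,c_2,c_3$ depend only on $C,S,n,T,\mu$. With $\phi_0=0$, define a seminorm on $\phi=(\phi_1,\dots,\phi_n)$ by

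$$[\phi]^2=\int_0^T\phi^T(M\otimes I)\phi=\sum_{0\le j<i\le n}\int_0^Ta_{ij}\|\phi_i-\phi_j\|^2 .$$

Since $0\le M\le2nI$, we have $[\phi]\le\sqrt{2n}\,\|\phi\|_2$ and $\|(M\otimes I)\phi\|_2\le\sqrt{2n}\,[\phi]$.

Let $\mathcal F$ be the finite-dimensional space of functions $t\mapsto Ce^{St}\xi$. There is $c_1>0$ such that

$$\int_0^Ta\|\psi\|^2\ge c_1\|\psi\|_2^2\quad\text{whenever }\psi\in\mathcal F,\ 0\le a\le1,\ \int_0^Ta\ge\mu .$$

Indeed, the infimum over $\|\psi\|_2=1$ is attained, by compactness in $\psi$ and weak-$*$ compactness in $a$. It is positive because a nonzero analytic $\psi$ has finitely many zeros in $[0,T]$. Applying this to $\phi_i-\phi_j$ along paths to the leader gives $\|\phi\|_2\le c_2[\phi]$ for all $\phi\in\mathcal F^n$.

By variation of constants, $y=\phi-g$ with $\phi\in\mathcal F^n$ and

$$g(t)=\int_0^t\big(I\otimes Ce^{S(t-s)}K\big)(M(s)\otimes I)y(s)\,ds .$$

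Since $\|K\|\le1$, we have $\|g\|_2\le c_3[y]$. Therefore

$$\|y\|_2\le c_2([y]+[g])+\|g\|_2\le\big(c_2+\sqrt{2n}\,c_2c_3+c_3\big)[y].\qquad∎$$

**Theorem 4.** *Every class $\mathcal U(n,T,\mu)$ admits a tracking gain if and only if (H1) and (H2) hold. If either fails, there is a class on which no gain gives even $\epsilon(t)\to0$ for all networks and initial states with $\delta=0$.*

Proof: *Sufficiency.* Split $\mathbb R^d$ into the spectral subspaces of $S$ for the imaginary axis and the open left half-plane, and let $K$ take values in the first. The second component of the error decays exponentially by itself, and it enters the first through a bounded matrix. We may thus assume that all eigenvalues of $S$ lie on the imaginary axis. Then $(C,S)$ is observable by (H2).

We use the low-gain parametrization of Zhou, Duan, and Lin (2008). For $\eta>0$, let

$$W=\int_0^\infty e^{-2\eta t}e^{-S^Tt}C^TCe^{-St}dt>0,$$

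so that $S^TW+WS=C^TC-2\eta W$. Observability gives, with $c>0$ independent of $\eta$,

$$\xi^TW\xi\ge c\sum_{m\ge0}e^{-2\eta(m+1)}\|e^{-Sm}\xi\|^2 .$$

For $\xi\ne0$, the vectors $e^{-Sm}\xi$ do not tend to zero. Hence $\xi^TW\xi$ increases to infinity as $\eta\downarrow0$. By Dini's theorem this is uniform on the unit sphere, so $W^{-1}\to0$.

Fix $\eta$ so small that $K=W^{-1}C^T/(2c_0)$ has norm at most $1$. For $V=\epsilon^T(I\otimes W)\epsilon$,

$$\dot V=-2\eta V+\|y\|^2-c_0^{-1}y^T(M\otimes I)y .$$

Lemma 3 yields $V(t+T)-V(t)\le-2\eta\int_t^{t+T}V$. Also, $\dot V\le bV$ for some $b>0$ independent of the network. Hence $V(s)\ge e^{-bT}V(t+T)$ on the window, and

$$V(t+T)\le\big(1+2\eta Te^{-bT}\big)^{-1}V(t).$$

Together with $\dot V\le bV$, this proves (4).

*Necessity of (H2).* If $0\ne g\in E_\omega$ and $Cg=0$, then $\epsilon=\mathbf 1\otimes e^{\mathrm i\omega t}g$ solves (3) for every $K$. Its real and imaginary parts cannot both tend to zero.

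*Necessity of (H1).* Take $n=2$ and $T\ge2$. Consider $T$-periodic networks that use $M_1$ for unit time, then $M_2$ for unit time, and then no links. Let $(M_1,M_2)$ be, in turn, $(I,0)$, $(0,I)$, $(I,I)$ and $(P_1,P_2)$, where

$$P_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad P_2=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$

All four networks lie in $\mathcal U(2,T,1/2)$.

Put $U=e^S$, $Z=e^{S-KC}$ and $Y=e^{S(T-2)}$. When $M$ is a projection, the transition matrix over unit time is $(I-M)\otimes U+M\otimes Z$. The traces of the four monodromy matrices are therefore

$$\tau_1=2\operatorname{tr}(YUZ),\quad \tau_2=2\operatorname{tr}(YZU),\quad \tau_3=2\operatorname{tr}(YZ^2),\quad \tau_4=\tfrac12\operatorname{tr}\big(Y(U+Z)^2\big).$$

The gain cancels from the combination

$$2\tau_4-\tfrac12(\tau_1+\tau_2+\tau_3)=\operatorname{tr}e^{ST}.$$

If one gain gives convergence on all four networks, then each $|\tau_j|\le2d$, and so $|\operatorname{tr}e^{ST}|\le7d$.

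Suppose the largest real part $\sigma$ of an eigenvalue of $S$ is positive. Then $e^{-\sigma T}\operatorname{tr}e^{ST}$ is a nonzero trigonometric sum plus a term tending to zero. Thus $\operatorname{tr}e^{ST}$ is unbounded, and for some $T$ no gain works. ∎

On directed graphs there is a further obstruction. An agent can receive several relative outputs that cancel.

**Lemma 5.** *If (H3) fails, there are $n$, $\mu>0$, a network in $\mathcal D(n,1,\mu)$, and trajectories $u_i(t)=e^{St}u_i(0)$ bounded away from zero, such that, with $u_0=0$,*

$$\sum_{j=0}^na_{ij}(t)\,C\big(u_i(t)-u_j(t)\big)=0\qquad(1\le i\le n,\ t\ge0).\tag{7}$$

*Moreover, $\int_t^{t+1}a_{i0}\ge\mu$ for every agent $i$ and every $t\ge 0$.*

Proof: The space $\bigoplus E_\omega$ is the complexification of a real invariant subspace $E$. Give $E$ an inner product in which $S|_E$ is skew-symmetric. Since (H3) fails, some unit vector $g\in E$ satisfies $Cg=0$. Let $X$ be the span of $g,Sg,S^2g,\dots$.

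For $0\ne u\in X$, the function $\langle e^{St}u,g\rangle=\langle u,e^{-St}g\rangle$ cannot vanish identically on $[0,1]$. By compactness, there is $\theta\in(0,1)$ with

$$\int_0^1\langle e^{St}u,g\rangle^2dt\ge2\theta^2\qquad\text{for all unit }u\in X .$$

The integrand is at most $1$, and $e^{St}$ preserves the unit sphere of $X$. So, for each unit $u\in X$, every unit time interval contains a set of measure at least $\theta^2$ on which $|\langle e^{St}u,g\rangle|\ge\theta$.

Choose $b,r\in(0,1)$ with $(1-b)r=\sqrt{1-\theta^2}$. Choose unit vectors $u_1(0),\dots,u_n(0)\in X$ whose convex hull contains the ball of radius $r$ about $0$ in $X$. The convex hull of the $u_i(t)$ contains the same ball for all $t$.

When $|\langle u_i(t),g\rangle|<\theta$, set $a_{ij}(t)=0$ for all $j$. At all other times, the vector

$$p_i(t)=u_i(t)-\langle u_i(t),g\rangle g$$

has norm at most $(1-b)r$. Hence

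$$p_i(t)=(1-b)\sum_{j=1}^n\chi_{ij}(t)u_j(t),\qquad \chi_{ij}\ge0,\quad\sum_j\chi_{ij}=1 .$$

For a measurable choice, take the barycentric coordinates of $e^{-St}p_i(t)/(1-b)$ in a fixed triangulation of the initial polytope. Set $a_{i0}=b$, and $a_{ij}=(1-b)\chi_{ij}$ for $j\ne0,i$. Then

$$\sum_{j=0}^na_{ij}(u_i-u_j)=u_i-p_i\in\mathbb Rg\subset\ker C .$$

This proves the lemma with $\mu=b\theta^2$. ∎

**Theorem 6.** *Every class $\mathcal D(n,T,\mu)$ admits a tracking gain if and only if (H1) and (H3) hold. If (H3) fails, there are $n,\mu$ for which the following stronger statements hold, with $\delta=0$.*

(a) *On one network in $\mathcal D(n,1,\mu)$, convergence from all initial states is impossible even if the terms $-Kz_i$ in (2) are replaced by arbitrary causal functions of $z_1,\dots,z_n$ and of the weights.*

(b) *For every $K$, convergence fails on some network in $\mathcal D(n,2,\mu)$ whose weights take only the values $0,1$ and switch finitely often in each bounded interval.*

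Proof: *Sufficiency.* As in Theorem 4, we may assume that all eigenvalues of $S$ lie on the imaginary axis. In real Jordan coordinates, $\dot\xi=S\xi$ consists of chains

$$\dot\xi^{\nu,l}=J_\nu\xi^{\nu,l}+\xi^{\nu,l+1},\qquad 0\le l\le m_\nu,\qquad\xi^{\nu,m_\nu+1}=0,$$

with $J_\nu$ skew-symmetric of order one or two. Collect the components with $l=0$ in $\xi'$, and the others in $\xi''$. Then

$$S=\begin{pmatrix}J'&N'\\0&J''+N''\end{pmatrix},$$

where $J',J''$ are skew-symmetric and $N',N''$ are the shifts along the chains. The subspace $\{\xi''=0\}$ has complexification $\bigoplus E_\omega$. By (H3), there are matrices $H,R$ with

$$HC\xi=\xi'+R\xi''.$$

Fix any $k>0$. For $0<\gamma\le1$, define $G$ and $D$ by

$$(G\xi')^{\nu,l}=\binom{m_\nu}{l}\xi^{\nu,0},\qquad(D\xi'')^{\nu,l}=\gamma^l\xi^{\nu,l}\qquad(1\le l\le m_\nu),$$

and take

$$K=k\begin{pmatrix}I\\DG\end{pmatrix}H .\tag{8}$$

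We show that (8) is a tracking gain for all small $\gamma$. Kronecker products are suppressed: $M$ acts on the agent index, and the other matrices act within each agent.

Put $\zeta=D^{-1}\epsilon''$. Since $N'D=\gamma N'$ and $D^{-1}N''D=\gamma N''$, and $D$ commutes with $J''$,

$$\begin{aligned}\dot\epsilon'&=J'\epsilon'+\gamma N'\zeta-kM(\epsilon'+RD\zeta),\\ \dot\zeta&=(J''+\gamma N'')\zeta-kGM(\epsilon'+RD\zeta).\end{aligned}$$

Now set $w=\zeta-G\epsilon'$. This is the reduced-order observer substitution, used similarly by Chitour and Sigalotti (2010). Because $GJ'=J''G$, it removes the network from the second equation. With $A=N''-GN'$,

$$\begin{aligned}\dot\epsilon'&=(J'-kM)\epsilon'+(\gamma N'-kMRD)(w+G\epsilon'),\\ \dot w&=(J''+\gamma A)w+\gamma AG\epsilon'.\end{aligned}\tag{9}$$

Below, $c$ and $\beta$ denote positive constants independent of $\gamma$ and of the network. We need three estimates.

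1. The transition matrix of $J'-kM(t)$ is $\Psi(t,s)\otimes e^{J'(t-s)}$. By Lemma 1, its norm is at most $ce^{-\beta(t-s)}$.
2. On chain $\nu$, $A$ is a companion matrix of $(\lambda+1)^{m_\nu}$ tensored with an identity. It commutes with $J''$, so $\|e^{(J''+\gamma A)t}\|\le ce^{-\gamma t/2}$.
3. Since $\|D\|\le\gamma$, we have $\|\gamma N'-kMRD\|\le c\gamma$.

For $t_1\ge s$, let $X$ and $Y$ be the suprema on $[s,t_1]$ of $e^{\gamma(t-s)/4}\|\epsilon'(t)\|$ and $e^{\gamma(t-s)/4}\|w(t)\|$, respectively. If $\gamma\le2\beta$, variation of constants in (9) gives, after enlarging $c$,

$$X\le c\|\epsilon'(s)\|+c\gamma(X+Y),\qquad Y\le c\|w(s)\|+cX .$$

Once $c(1+c)\gamma\le1/2$, these inequalities bound $X+Y$ by a fixed multiple of $\|\epsilon'(s)\|+\|w(s)\|$, independently of $s$ and $t_1$. This is (4), with rate $\gamma/4$.

*Necessity.* Since $\mathcal U(n,T,\mu)\subset\mathcal D(n,T,\mu)$, Theorem 4 shows that (H1) is necessary. Suppose (H3) fails, and take the network and the trajectory $u=(u_1,\dots,u_n)$ of Lemma 5. By (7), adding $u$ to a closed-loop error trajectory changes no measurement $z_i$, and hence no correction term. So $\epsilon$ and $\epsilon+u$ are both error trajectories, and they cannot both tend to zero. This proves (a) and the necessity of (H3).

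For (b) we use a relaxation argument, in the spirit of Ingalls, Sontag, and Wang (2003). Fix $K$, and let $c$ bound the norm of the matrix in (3) over all weights in $[0,1]$. For each integer $l\ge0$, divide $[l,l+1]$ into equal pieces. On each piece, replace $a_{ij}$ by the indicator of an initial subinterval with the same integral. The new network lies in $\mathcal D(n,2,\mu)$. Let $\tilde\Phi$ be its transition matrix.

As the division is refined, the primitives of the weights converge uniformly, so $\tilde\Phi(l+1,l)\to\Phi(l+1,l)$. We can therefore arrange that

$$d_l=u(l+1)-\tilde\Phi(l+1,l)u(l)\quad\text{satisfies}\quad\|d_l\|\le2^{-l}e^{-c(l+1)} .$$

Since $\|\tilde\Phi(m,l+1)\|\le e^{c(l+1)}$ for $0\le m\le l$, the vectors

$$\epsilon(m)=u(m)+\sum_{l\ge m}\tilde\Phi(m,l+1)d_l$$

are well defined. They satisfy $\epsilon(m+1)=\tilde\Phi(m+1,m)\epsilon(m)$ and $\|\epsilon(m)-u(m)\|\le2^{1-m}$. They are thus samples of a solution that does not tend to zero. ∎

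An integrator chain of any order with measured position satisfies (H1) and (H3). Theorem 6 therefore proves the higher-order extension sketched by Hong et al. (2006), and does so on directed, jointly connected graphs. By contrast, consider a planar leader with measured position whose velocity rotates at a known nonzero rate. It satisfies (H1) and (H2). However, $\bigoplus E_\omega$ has dimension four and there are only two outputs, so (H3) fails.

The connectivity assumption cannot be weakened. Suppose $Sg=\lambda g$ with $g\neq0$ and $\operatorname{Re}\lambda\ge0$, and suppose (4) holds for some gain on a network with weights at most $1$. Choose $T$ with $ce^{-\beta T}\le1/2$. If the network is not $(T,\mu)$-connected, then on some window a nonempty set $\mathcal I$ of agents has $\int a_{ij}<\mu$ for all $i\in\mathcal I$ and $j\notin\mathcal I$, including $j=0$. By Gronwall's inequality, deleting these links changes the transition matrix over the window by at most $c'\mu$, with $c'$ independent of $\mu$ and of the window. After the deletion, $\epsilon_i=e^{\lambda t}g$ for $i\in\mathcal I$ solves the equations of $\mathcal I$, so the transition matrix has norm at least $1$. Hence $c'\mu\ge1/2$. The network is therefore $(T,\mu)$-connected for all small $\mu$.

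Finally, we return to the original scheme, for which the bounds are explicit.

**Corollary 7.** *Consider (5) with any $k>0$ on a network in $\mathcal D(n,T,\mu)$, and let $\Gamma$ be as in Lemma 1.*

(i) *If $0<\gamma<1/(2\Gamma)$, then for every $i$,*

$$\limsup_{t\to\infty}\|v_i-v_0\|\le\frac{\bar\delta}{\gamma(1-2\gamma\Gamma)},\qquad\limsup_{t\to\infty}\|x_i-x_0\|\le\frac{\Gamma\bar\delta}{\gamma(1-2\gamma\Gamma)} .$$

(ii) *If $\delta=0$ and $\gamma$ is replaced by $1/(1+t)$, both errors are $O(1/t)$. This design uses no knowledge of $n,T,\mu$.*

Proof: Measure stacked vectors by the largest Euclidean norm of their $n$ components.

(i) We have $\dot{\bar x}=-kM\bar x+\bar v$ and $\bar v=w+\gamma\bar x$. Let $X,Y$ be the suprema of $\|\bar x\|,\|\bar v\|$ on $[0,t]$. Lemma 1 and the second equation of (6) give

$$X\le\|\bar x(0)\|+\Gamma Y,\qquad Y\le\|w(0)\|+2\gamma X+\bar\delta/\gamma .$$

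Since $2\gamma\Gamma<1$, both errors are bounded. The kernels involved decay exponentially, so the upper limits satisfy the same inequalities without the initial terms. Solving them gives (i).

(ii) For $w=\bar v-\gamma(t)\bar x$, we have $\dot w=-\gamma w-(\gamma^2+\dot\gamma)\bar x=-\gamma w$. Thus $w(t)=w(0)/(1+t)$. Since $\gamma(t)\to0$, Lemma 1 and Gronwall's inequality show that $\dot{\bar x}=(\gamma(t)I-kM)\bar x$ is uniformly exponentially stable. The input $w$ is $O(1/t)$, and hence so are $\bar x$ and $\bar v$. ∎

## 4. Conclusions

We found the exact gain condition for the scheme of Hong, Hu and Gao in terms of $k,\gamma,\bar\lambda$. We also characterized the linear leaders that can be tracked from summed relative outputs on every jointly connected class of networks, directed or undirected.

Two related questions are not settled here. The first is the exact exponential growth rate that one given class tolerates. By (4), our gains still work for $S+aI$ when $0<a<\beta$, and Chen et al. (2026) give an explicit sufficient bound for undirected graphs with a dwell time. The second is whether (H3) can be relaxed when a dwell time is prescribed and the gain may depend on it.

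## References

Anderson, B. D. O., Shi, G., & Trumpf, J. (2017). Convergence and state reconstruction of time-varying multi-agent systems from complete observability theory. *IEEE Trans. Automatic Control*, 62.

Chen, Y., Liu, T., & Huang, J. (2026). Leader-following consensus over jointly connected switching networks is achievable for exponentially unstable linear systems. arXiv:2602.07975.

Cheng, L., Hou, Z.-G., & Tan, M. (2013). Reaching a consensus in networks of high-order integral agents under switching directed topology. arXiv:1304.3972.

Chitour, Y., & Sigalotti, M. (2010). On the stabilization of persistently excited linear systems. *SIAM J. Control and Optimization*, 48. arXiv:0810.2122.

Hong, Y., Hu, J., & Gao, L. (2006). Tracking control for multi-agent consensus with an active leader and variable topology. *Automatica*, 42. arXiv:0705.0403.

Ingalls, B., Sontag, E. D., & Wang, Y. (2003). An infinite-time relaxation theorem for differential inclusions. *Proc. American Mathematical Society*, 131.

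Koo, S., Lee, J. G., & Shim, H. (2026). On stability of a distributed observer over switching networks: the case of commutative coupling. arXiv:2609.26065.

Moreau, L. (2004). Stability of continuous-time distributed consensus algorithms. *Proc. 43rd IEEE Conference on Decision and Control*.

Scardovi, L., & Sepulchre, R. (2009). Synchronization in networks of identical linear systems. *Automatica*, 45. arXiv:0805.3456.

Su, Y., & Huang, J. (2012). Stability of a class of linear switching systems with applications to two consensus problems. *IEEE Trans. Automatic Control*, 57.

Tuna, S. E. (2008). Conditions for synchronizability in arrays of coupled linear systems. arXiv:0811.3530.

Wang, X., Zhu, J., & Feng, J. (2019). A new characteristic of switching topology and synchronization of linear multiagent systems. *IEEE Trans. Automatic Control*, 64.

Zhou, B., Duan, G., & Lin, Z. (2008). A parametric Lyapunov equation approach to the design of low gain feedback. *IEEE Trans. Automatic Control*, 53.
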